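# Bribery in Dodgson and Young Elections Is Double-Exponential in the Number of Candidates

Claude

*Autonomous unpublished manuscript*

## Abstract

The rules of Dodgson and Young elect the candidates who are closest to being a Condorcet winner. Dodgson's rule measures this distance in swaps of adjacent candidates, and Young's rule in deleted voters. Knop, Koutecký, and Mnich [AAMAS 2018] showed that Swap Bribery for these rules is fixed-parameter tractable in the number $m$ of candidates. Their algorithm takes triple-exponential time, requires all voters to have the same costs, and requires the voters to be listed one by one. They asked whether these limitations can be removed, and whether a double-exponential lower bound holds.

We answer all of these questions positively. For both rules, unit-cost Swap Bribery, Bribery, and Control by Deleting Voters are NP-hard with only logarithmically many candidates. They therefore have no $2^{2^{o(m)}}\cdot L^{O(1)}$-time algorithm, where $L$ is the input length, unless every problem in NP can be solved in time $2^{L^{o(1)}}$.

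We also solve a common generalization of these problems, with individual prices and with voter multiplicities in binary. The running time is $2^{2^{O(m)}}\cdot L^{O(1)}$ for Young's rule and $2^{2^{O(m\log m)}}\cdot L^{O(1)}$ for Dodgson's rule. The top exponent is thus tight for Young's rule, and tight up to a factor of $\log m$ for Dodgson's rule.

## 1 Introduction

Bribery problems ask for the cheapest change to the votes that makes a given candidate win. They are NP-hard for most voting rules. Since elections often have many voters and few candidates, the number $m$ of candidates is a natural parameter.

The first fixed-parameter algorithms for this parameter used integer programs with a variable for each of the $m!$ possible votes [12, 9]. They took double-exponential time and could not handle voter-specific prices. Bredereck et al. [2] made these shortcomings the subject of the first two of their nine research challenges. Knop, Koutecký, and Mnich [18] then obtained single-exponential algorithms, with arbitrary prices, for many rules, including Borda, Copeland, maximin, and Bucklin. Their method does not cover the classical rules of Dodgson and Young.

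**The rules of Dodgson and Young.** A *Condorcet winner* beats every other candidate by a strict majority. The *Dodgson score* of a candidate is the least number of swaps of adjacent candidates in the votes that make it a Condorcet winner. The *Young score* is the least number of voters whose deletion does so. A score is $\infty$ if this is impossible. Under either rule, the winners are the candidates of minimum score.

We study the following problems.

> **Swap Bribery**
> **Input:** An election, a candidate $p$, a budget $k$, and for each voter a non-negative cost for swapping each pair of candidates.
> **Question:** Can $p$ be made a winner by swaps of adjacent candidates of total cost at most $k$?

> **Bribery**
> **Input:** An election, a candidate $p$, and an integer $k$.
> **Question:** Can $p$ be made a winner by changing at most $k$ votes arbitrarily?

> **Control by Deleting Voters**
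> **Input:** An election, a candidate $p$, and an integer $k$.
> **Question:** Can $p$ be made a winner by deleting at most $k$ votes?

The briber must ensure that *no* cheap modification makes a rival a Condorcet winner. Faliszewski, Hemaspaandra, and Hemaspaandra [12] identified this universal quantifier as the obstacle to an integer programming approach. Knop, Koutecký, and Mnich [17] overcame it with Presburger arithmetic, for the case in which all voters have the same cost function. They left three questions [17, Section 6].

1. Is the problem fixed-parameter tractable with arbitrary costs? They call this a major open problem.
2. Can their triple-exponential running time be improved, and does a double-exponential lower bound hold?
3. Is the problem fixed-parameter tractable in the *succinct* variant, where the numbers of voters are given in binary?

**Our contributions.** We write $n$ for the number of voters and $L$ for the input length. Our first result is the requested lower bound, and it holds even when every swap costs 1.

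> For both rules, unit-cost Swap Bribery, Bribery, and Control by Deleting Voters are NP-hard on elections with $m=O(\log n)$ candidates. They have no $2^{2^{o(m)}}\cdot L^{O(1)}$-time algorithm unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{L^{o(1)}})$. (Sections 5 and 6)

This does not rely on the Exponential Time Hypothesis, whose refutation was announced in October 2026 (see [20]).

Our algorithm solves a more general problem. A *ballot* is either a linear order of the candidates or an abstention.

> **General Bribery**
> **Input:** Candidates, among them $p$; a budget; and groups $1,\dots,t$ of voters. Group $i$ has $n_i$ voters, with $n_i$ in binary, and a price $c_i(\pi)\in\mathbb N\cup\{\infty\}$ for each ballot $\pi$.
> **Question:** Can every voter be given a ballot so that $p$ is a winner and the total price is within the budget?

This captures the three problems above, with arbitrary prices. It also captures Shift Bribery, Control by Adding Voters, and Possible Winner. In each case, writing down the price tables costs a factor of $2^{O(m\log m)}$.

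> General Bribery can be solved in time $2^{2^{O(m)}}\cdot L^{O(1)}$ for Young's rule, and in time $2^{2^{O(m\log m)}}\cdot L^{O(1)}$ for Dodgson's rule. (Section 7)

Together, the two results answer all three questions.

## 2 Technical Overview

### 2.1 The Lower Bounds

We start from a problem on a family $\mathcal B$ of subsets of a ground set $Y$. The task is to remove $h$ members so that no four of the remaining members partition $Y$. An encoding by sets of equal size shows that this is NP-hard when $|Y|=O(\log|\mathcal B|)$.

The elements of $Y$ become candidates, and the members of $\mathcal B$ become voters. A rival $d$ narrowly loses to every candidate in $Y$.

- For Dodgson's rule, the voter for $B$ places $B$ immediately above $d$. Then $d$ can repair all its losses without wasting a swap exactly when four such sets partition $Y$.
- For Young's rule, the voter for $B$ places $B$ below $d$. Deleting four such voters improves all the losses of $d$ exactly when their sets are pairwise disjoint.

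The briber therefore has to spoil every partition.

It would be much easier for the briber to deepen one of the losses of $d$, and we must prevent this. We do so with further candidates whose scores force the whole budget to be spent on voters from $\mathcal B$. The required majority margins are realized by padding votes that give $d$ no new way to lower its score.

### 2.2 The Algorithm

The score of a candidate is the optimum of an integer program in which only the right-hand side depends on the election. Whether a solution of such a program is optimal depends only on its entries *truncated* at a threshold determined by $m$.

We guess these truncated entries for every candidate, which removes the universal quantifier. It remains to choose, for each voter, a ballot and the role that the voter plays in the optimal solution of each candidate. These choices are linked by few constraints, so they form an $n$-fold integer program.

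## 3 Related Work

### 3.1 Dodgson and Young Elections

Bartholdi, Tovey, and Trick [1] proved that computing Dodgson scores is NP-hard, and gave an integer program for few candidates. Winner determination is complete for parallel access to NP under Dodgson's rule [16] and Young's rule [22]. The links between Dodgson scores and exact covers, and between Young scores and set packings, go back to [1] and [22]. Several control problems for these rules are $\Sigma_2^p$-complete [13]. All these hardness results place no restriction on the number of candidates.

Swap Bribery was introduced by Elkind, Faliszewski, and Slinko [11]. With few candidates, both scores can be computed in single-exponential time [18]. Bribing so that $p$ attains a prescribed score is fixed-parameter tractable [12], but this does not stop a rival from winning. The closest work to ours is [17]. Its Presburger approach was extended to several competing campaigns by Koutecký and Talmon [19].

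### 3.2 Double-Exponential Lower Bounds

Cygan, Pilipczuk, and Pilipczuk [7] obtained a double-exponential lower bound for Edge Clique Cover through a reduction with a logarithmic parameter. Foucaud et al. [14] obtained such bounds for metric graph problems by encoding incidences with Sperner families, and we use their encoding in Lemma 5.

In voting, hardness with few candidates is known when voters have large weights [5]. Our voters are unweighted. We know of no earlier double-exponential lower bound in the number of candidates.

## 4 Preliminaries

An *election* is a list of votes, that is, of linear orders of a candidate set $C$. We write $E+F$ for the concatenation of two lists, $E-K$ for the removal of a sublist, and $k\nu$ for $k$ copies of a vote $\nu$. Votes are written from best to worst. A set appearing in a vote stands for its members in an arbitrary order.

**Margins and scores.** The *margin* $\mu(a,b)$ is the number of votes ranking $a$ above $b$, minus the number ranking $b$ above $a$. The *deficit* of $a$ against $b$ is the least integer $j\ge0$ with $\mu(a,b)+2j\ge1$. We write $\mathrm{sc}(c)$ for the score of $c$ under the rule being considered.

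A swap changes the margin of exactly one pair, and changes it by 2. This gives the following.

**Observation 1.** *The Dodgson score of $c$ is at least the sum of its deficits.*

*(a) If equality holds, then in an optimal sequence every swap moves $c$ upwards, and the number of swaps moving $c$ above $x$ equals the deficit of $c$ against $x$.*

*(b) Equality holds if, for every $x$, the number of votes with $x$ immediately above $c$ is at least the deficit of $c$ against $x$.*

Deleting a set $R$ of votes increases $\mu(c,x)$ by $|R|-2b$, where $b$ is the number of votes in $R$ that rank $c$ above $x$. This gives the following.

**Observation 2.** *Under Young's rule, $\mathrm{sc}(c)\ge1-\mu(c,x)$ for every $x\ne c$. If at least $j$ votes rank $c$ last and $\mu(c,x)\ge1-j$ for every $x\neq c$, then $\mathrm{sc}(c)\le j$.*

**Replacements.** A *$k$-replacement* of $E$ is an election $E-K+N$, where $K$ consists of at most $k$ votes of $E$, and $N$ is any list of at most $k$ votes. Its margins differ from those of $E$ by at most $2k$. Replacements let us treat two problems at once.

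**Observation 3.** *Let $E$ be an election and $\nu$ a vote. Consider the instance $(E,p,k)$ of Bribery and the instance $(E+k\nu,p,k)$ of Control by Deleting Voters. If $p$ wins $E-K+k\nu$ for some $K\subseteq E$ with $|K|=k$, then both are yes-instances. If either is a yes-instance, then $p$ wins some $k$-replacement of $E$.*

## 5 Dodgson's Rule: Lower Bound in the Number of Candidates

This section establishes the first of our two hardness results.

**Theorem 4.** *Under Dodgson's rule, unit-cost Swap Bribery, Bribery, and Control by Deleting Voters are NP-hard on elections with $m=O(\log n)$.*

### 5.1 Preliminary Tools

The two tools below are also used in Section 6.

#### 5.1.1 Hitting Tilings of a Small Set

> **Tiling Hitting**
> **Input:** A set $Y$ with $|Y|\ge10$, four of whose elements are called *markers*; a family $\mathcal B$ of subsets of $Y$; and an integer $h$ with $1\le h\le|\mathcal B|$. Each $B\in\mathcal B$ contains exactly one marker $a(B)$. Any four pairwise disjoint members of $\mathcal B$ have union $Y$, and are called a *tiling*.
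> **Question:** Is there a subfamily $\mathcal H\subseteq\mathcal B$ of at most $h$ sets that contains a member of every tiling?

We call such a subfamily a *solution*. If a solution exists, then there is one of size exactly $h$.

**Lemma 5.** *Tiling Hitting is NP-hard on instances with $|Y|=O(\log|\mathcal B|)$.*

*Proof.* We reduce from Vertex Cover. Subdivide every edge twice, which raises the vertex cover number by exactly the number of original edges. Let $U_1$ be the set of original vertices. For each original edge, put one subdivision vertex in $U_2$ and the other in $U_3$.

Every edge now joins two different classes. Extend it to a triple by adding a new private vertex to the missing class. This does not change the minimum size of a hitting set. It is therefore NP-hard to decide whether a set of triples in $U_1\times U_2\times U_3$ can be hit by $h$ vertices.

Let $\ell\ge1$ be least with $\binom{2\ell}{\ell}\ge\max_i|U_i|$. Take disjoint sets $X_1,X_2,X_3$ of size $2\ell$, and let $Y$ consist of these sets and markers $a_1,\dots,a_4$. Give the vertices $u\in U_i$ distinct $\ell$-element sets $S_u\subseteq X_i$. The family $\mathcal B$ consists of

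$$B_u=S_u\cup\{a_i\}\quad\text{for }u\in U_i,\qquad B_e=\{a_4\}\cup\bigcup_{i=1}^3(X_i\setminus S_{u_i})\quad\text{for each triple }e=(u_1,u_2,u_3).$$

Four pairwise disjoint members have different markers. They are therefore $B_{v_1},B_{v_2},B_{v_3},B_e$, with $v_i\in U_i$ and $e=(u_1,u_2,u_3)$. Disjointness gives $S_{v_i}\subseteq S_{u_i}$. These sets have equal size, so $v_i=u_i$. Conversely, $B_{u_1},B_{u_2},B_{u_3},B_e$ partition $Y$.

Thus tilings correspond to triples. The set $B_e$ lies in only one tiling, so in a solution it can be replaced by $B_{u_1}$. Hence a solution exists exactly when $h$ vertices hit all triples. Finally, $|Y|=6\ell+4=O(\log|\mathcal B|)$. ∎

#### 5.1.2 Realizing Margins with Guarded Votes

All our elections contain a candidate $d$ and a set $Q$ of seven other candidates, called *anchors*. A vote is *guarded* if it ends with an anchor and the two candidates immediately above $d$ are anchors. The next lemma is a variant of the construction of McGarvey [21] and Debord [8].

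**Lemma 6.** *Let $H$ be a list of votes, and let $\mu^*$ be an antisymmetric function that assigns an odd integer to each ordered pair of distinct candidates. In time polynomial in $|C|$, $|H|$, and $\max|\mu^*|$, one can find a list $F$ of guarded votes such that $H+F$ has margins $\mu^*$.*

*Proof.* Consider an ordered pair $(a,b)$ with $b\ne d$. Choose five anchors $q_1,\dots,q_5\notin\{a,b\}$, and take the vote

$$q_1\,q_2\,d\,b\,q_3\,q_4\,R\,q_5\quad\text{if }a=d,\qquad q_1\,q_2\,d\,q_3\,q_4\,a\,b\,R\,q_5\quad\text{if }a\ne d,$$

where $R$ holds the remaining candidates. Take a second vote by reversing the first and then exchanging $a$ and $b$. Both votes are guarded. Together they increase $\mu(a,b)$ by 2 and leave all other pairs unchanged.

Next, for each anchor $q$, choose a guarded vote that ends with $d\,q$. These seven votes together increase $\mu(a,d)$ by at least 5 for every $a\ne d$. Add copies of all seven until $\mu(a,d)\ge\mu^*(a,d)$ for every $a\ne d$ and the total number of votes is odd.

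All margins are now odd. Each pair can be corrected by increasing some $\mu(a,b)$ with $b\ne d$ by an even amount, which the first paragraph allows. ∎

In each reduction we list some votes, prescribe some odd margins, and complete the election by Lemma 6. Margins that we do not prescribe are set to $\pm1$ arbitrarily. Throughout, $y$ ranges over $Y$ and $q$ over $Q$.

### 5.2 Reduction

Let $(Y,\mathcal B,h)$ be an instance from Lemma 5. Put
$$T=|Y|+h+2,\qquad M=2T+2h+1.$$
The candidates are $Y\cup Q\cup\{p,d,z\}$. We list the following votes.

- For each $B\in\mathcal B$, there is a *selector* vote
$$w_B:\quad z\succ Y\setminus B\succ Q\succ a(B)\succ B\setminus\{a(B)\}\succ d\succ p.$$
- There are $T+2h$ copies of each of the following *helper* votes:
  1. for each $x\in Q\cup\{d\}$, a guarded vote with $x$ immediately above $p$;
  2. a guarded vote with $p$ immediately above $z$;
  3. a vote that ends with an anchor and contains an anchor, $z$, and $d$ consecutively in this order.

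We complete this list in two ways, to elections $E_{\rm sw}$ and $E_{\rm rep}$. Both have the margins
$$\mu(y,d)=1,\qquad\mu(z,d)=2h+1,\qquad\mu(d,q)=\mu(z,q)=\mu(z,y)=\mu(p,y)=M.$$
The other prescribed margins are as follows.

| | $\mu(d,p)$ | $\mu(p,z)$ | $\mu(p,q)$ |
|---|---|---|---|
| $E_{\rm sw}$ | $2(T+h)-1$ | $2T-1$ | $M$ |
| $E_{\rm rep}$ | $2(T+h-7)-1$ | $2(T-h)-1$ | $-(2h+1)$ |

The Swap Bribery instance is $E_{\rm sw}$ with unit costs and budget $h$. For the other two problems we apply Observation 3 to $E_{\rm rep}$, with $k=h$ and
$$\nu:\quad p\succ z\succ Y\succ Q\succ d.$$

### 5.3 Correctness of the Reduction

**Lemma 7.** *If there is a solution, then $h$ swaps make $p$ a winner of $E_{\rm sw}$, and $p$ wins $E_{\rm rep}-K+h\nu$ for some $K$ of size $h$.*

*Proof.* Let $\mathcal H$ be a solution of size $h$, and let $K=\{w_B:B\in\mathcal H\}$. In $E_{\rm sw}$, swap $d$ and $p$ in every vote of $K$. In $E_{\rm rep}$, replace these votes by $\nu$. In both resulting elections the following hold.

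- The deficits of $p$ sum to $T$. In the first election, $p$ has deficit $T$ against $d$. In the second, it has deficit $T-7$ against $d$ and 1 against each anchor. By the helpers of the first kind and Observation 1(b), $\mathrm{sc}(p)=T$.
- The deficit of $z$ against $p$ is $T$.
- Every candidate in $Y\cup Q$ has deficit greater than $T$ against $z$.
- The candidate $d$ has deficit 1 against each $y$, deficit $h+1$ against $z$, and no other deficit. These sum to $T-1$.

It remains to exclude $\mathrm{sc}(d)=T-1$. In that case, by Observation 1(a), an optimal sequence only moves $d$ upwards, passes only candidates in $Y\cup\{z\}$, and passes each $y$ exactly once.

In a guarded vote and in $\nu$, the candidate immediately above $d$ is an anchor. In a swapped selector it is $p$. So $d$ does not move in these votes. In a helper of the third kind, $d$ can pass only $z$.

Candidates of $Y$ are therefore passed only in selectors $w_B$ with $B\notin\mathcal H$. In such a vote $d$ passes a subset of $B$, and this subset contains $a(B)$ only if it is all of $B$. The four markers are thus passed in four different selectors, and the sets of these selectors are pairwise disjoint. This is a tiling that avoids $\mathcal H$, a contradiction. ∎

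**Lemma 8.** *Suppose that $p$ wins an election $E'$ that is obtained from $E_{\rm sw}$ by at most $h$ swaps, or is an $h$-replacement of $E_{\rm rep}$. Then there is a solution.*

*Proof.* Let $\mu'$ denote the margins of $E'$. Every margin has changed by at most $2h$. Hence $z$ still beats everyone except possibly $p$, and $d$ still beats $p$ and all anchors. At least $T+h$ copies of each helper are intact. We first show that

$$\mathrm{sc}(p)\ge T,\qquad\mu'(d,y)\ge-1,\qquad\mu'(d,z)\ge-(2h+1).\tag{1}$$

*Swaps.* Let $i$ be the number of swaps that move $p$ above $z$. Let $j$ be the number that move a candidate of $Y\cup\{z\}$ above $d$. By the helpers of the second kind, $\mathrm{sc}(z)\le T+i$.

At most $h-i-j$ swaps move $p$ above $d$, so $\mathrm{sc}(p)\ge T+i+j$. Since $p$ wins, $j=0$, and (1) follows.

*Replacements.* Write $E'=E_{\rm rep}-K+N$. The deficit of $z$ against $p$ is at most $T$, so $\mathrm{sc}(p)\le\mathrm{sc}(z)\le T$. The deficit of $p$ is at least $T-7$ against $d$ and at least 1 against each anchor. All these bounds are therefore tight.

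In particular, $\mu'(p,q)=-1$ for every anchor $q$. This forces $|K|=|N|=h$, and forces every vote of $K$ to rank all anchors above $p$. Every vote of $E_{\rm rep}$ other than a selector ends with an anchor, so $K$ consists of selectors.

Selectors rank $Y\cup\{z\}$ above $d$. Removing $K$ thus raises $\mu(d,y)$ and $\mu(d,z)$ by $h$, while adding $N$ lowers them by at most $h$. This gives (1).

In both cases, let $\mathcal H$ consist of the sets $B$ whose selectors were changed or removed. Then $|\mathcal H|\le h$. Suppose that a tiling avoids $\mathcal H$. Move $d$ above $B$ in each of its four selectors $w_B$, and move $d$ above $z$ in $h+1$ intact helpers of the third kind. By (1), these $|Y|+h+1=T-1$ swaps make $d$ a Condorcet winner. Then $\mathrm{sc}(d)<\mathrm{sc}(p)$, a contradiction. So $\mathcal H$ is a solution. ∎

*Proof of Theorem 4.* The elections are constructed in polynomial time. They have $|Y|+10=O(\log|\mathcal B|)$ candidates and at least $|\mathcal B|$ voters. The theorem follows from Lemmas 5, 7, and 8 and Observation 3. ∎

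## 6 Young's Rule: Lower Bound in the Number of Candidates

We now prove the same statement for Young's rule, with one reduction for swaps and one for replacements.

**Theorem 9.** *Under Young's rule, unit-cost Swap Bribery, Bribery, and Control by Deleting Voters are NP-hard on elections with $m=O(\log n)$.*

### 6.1 Preliminary Tool

**Lemma 10.** *Let $\lambda\ge0$, and let $P\subseteq C\setminus(Y\cup\{d\})$ be non-empty. Suppose that $\mu(y,d)=\lambda+1$ for all $y\in Y$, that $\mu(x,d)=\lambda+3$ for all $x\in P$, and that $\mathrm{sc}(d)<\lambda+6$. Then there is a set $R$ of at least $\lambda+4$ votes such that every vote of $R$ ranks $d$ below all of $P$, and for each $y\in Y$ at most one vote of $R$ ranks $d$ above $y$.*

*Proof.* Let $R$ be a set of at most $\lambda+5$ votes whose deletion makes $d$ a Condorcet winner. Let $b_x$ count the votes of $R$ that rank $d$ above $x$.

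For $x\in P$ we have $|R|-2b_x\ge\lambda+4$, so $|R|\ge\lambda+4$ and $b_x=0$. For $y\in Y$ we have $|R|-2b_y\ge\lambda+2$, so $b_y\le1$. ∎

### 6.2 Reduction for Swap Bribery

Let $(Y,\mathcal B,h)$ be an instance from Lemma 5. Put $\lambda=6h$ and $T=\lambda+6$. The candidates are $Y\cup Q\cup\{p,d,z,g\}$. We list the following votes.

- For each $B\in\mathcal B$, there is a selector
$$w_B:\quad p\succ Q\succ Y\setminus B\succ z\succ g\succ d\succ B.$$
- There are $\lambda$ *low* votes $p\succ z\succ g\succ Y\succ Q\succ d$.
- For each $x\in\{p,z,g\}$, there are $T+2h$ helper votes with $d$ first and $x$ last.

We complete the election by Lemma 6, with the margins
$$\mu(y,d)=\lambda+1,\qquad\mu(q,d)=\lambda+3,\qquad\mu(g,d)=\lambda+3+2h,\qquad\mu(d,z)=\lambda+5-2h,$$
$$\mu(z,g)=\mu(z,y)=\mu(z,q)=\mu(q,p)=\lambda+5.$$
Every swap costs 1, and the budget is $2h$.

### 6.3 Correctness of the Reduction for Swap Bribery

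For $\mathcal H\subseteq\mathcal B$ of size $h$, let $E_{\mathcal H}$ be the election in which the block $z\,g\,d$ is changed to $d\,z\,g$ in every $w_B$ with $B\in\mathcal H$. This takes $2h$ swaps. It changes only two margins, to $\mu(g,d)=\lambda+3$ and $\mu(d,z)=\lambda+5$.

**Lemma 11.** *If $\mathcal H$ is a solution of size $h$, then $p$ wins $E_{\mathcal H}$.*

*Proof.* All margins of $p$ are at least $1-T$, so the helpers give $\mathrm{sc}(p)\le T$. The candidate $z$ loses to $d$ by $T-1$, and every candidate in $Y\cup Q\cup\{g\}$ loses to $z$ by $T-1$. Their scores are thus at least $T$.

Suppose that $\mathrm{sc}(d)<T$, and apply Lemma 10 with $P=Q\cup\{g\}$. The set $R$ contains no helper, no guarded vote, and no changed selector, since each of these ranks $d$ above a member of $P$. There are only $\lambda$ low votes, so $R$ contains four unchanged selectors. Their sets are pairwise disjoint, and hence form a tiling that avoids $\mathcal H$. This is a contradiction. ∎

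**Lemma 12.** *If $p$ wins after at most $2h$ swaps, then there is a solution.*

*Proof.* Let $\mu'$ denote the new margins. They are odd, and they differ from the old ones by at most $4h$. At least $T$ copies of each helper are intact.

Let $j$ be the minimum, over all anchors $q$, of the number of swaps that move $p$ above $q$. At least $7j$ swaps are between $p$ and an anchor, so $j\le h$. By Observation 2, $\mathrm{sc}(p)\ge T-2j$.

Every margin of $z$ against a candidate other than $d$ is at least $-1-4h\ge2j+3-T$. If also $\mu'(z,d)\ge2j+3-T$, then $\mathrm{sc}(z)\le T-2j-2$ and $p$ loses. By parity, therefore, $\mu'(z,d)\le2j+1-T$. Initially $\mu(z,d)=2h+1-T$. So there are at least $h-j$ votes in which $z$ was above $d$ and is now below it.

Consider such a vote. Besides the swap of $z$ and $d$, every candidate that lay between them must be swapped with one of the two. A selector has exactly one candidate between $z$ and $d$. Every other vote with $z$ above $d$ is low or guarded, and has at least two. Each of the $h-j$ votes thus takes at least two swaps involving $z$ or $d$, and at least three if it is not a selector.

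Counting swaps gives $7j+2(h-j)\le2h$. Hence $j=0$ and $\mathrm{sc}(p)\ge T$. Moreover, all swaps are spent on $h$ selectors, in each of which $z\,g\,d$ becomes $d\,z\,g$ or $g\,d\,z$.

If $g\,d\,z$ occurs, then all margins of $g$ are at least $3-T$. Then $\mathrm{sc}(g)\le T-2$, and $p$ loses. The election is therefore $E_{\mathcal H}$ for some $\mathcal H$ of size $h$.

Suppose that a tiling avoids $\mathcal H$. Delete its four selectors and the $\lambda$ low votes. The margin of $d$ against each $y$ becomes $-(\lambda+1)+\lambda+3-1=1$. Against every other candidate, the margin of $d$ was at least $-(\lambda+3)$ and rises by $\lambda+4$. So $\mathrm{sc}(d)\le T-2$, a contradiction. ∎

### 6.4 Reduction for Bribery and Control

Removing a selector changes the margins between $d$ and $Y$. We therefore pair each selector with a complementary one.

Put $k=2h$ and $T=k+6$. The candidates are $Y\cup Q\cup\{p,d,z,r\}$. We list the following votes.

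- For each $B\in\mathcal B$, there are two selectors
$$w_B:\quad z\succ Q\succ Y\setminus B\succ d\succ p\succ B\succ r,$$
$$\bar w_B:\quad z\succ Q\succ r\succ B\succ d\succ p\succ Y\setminus B.$$
- For each $x\in\{p,z\}$, there are $T+k$ helper votes with $d$ first and $x$ last.

We complete this list to an election $E$ with the margins
$$\mu(y,d)=1,\qquad\mu(q,d)=k+3,\qquad\mu(d,z)=5-k,\qquad\mu(d,p)=k+5,$$
$$\mu(y,p)=\mu(r,p)=2k+5,\qquad\mu(z,p)=2k+1,$$
$$\mu(q,p)=\mu(d,r)=\mu(z,y)=\mu(z,q)=\mu(z,r)=3k+5.$$
We apply Observation 3 to $E$ and $k$, with
$$\nu:\quad p\succ r\succ Y\succ Q\succ d\succ z.$$

### 6.5 Correctness of the Reduction for Bribery and Control

**Lemma 13.** *If there is a solution, then $p$ wins $E-K+k\nu$ for some $K$ of size $k$.*

*Proof.* Let $\mathcal H$ be a solution of size $h$, and let $K=\{w_B,\bar w_B:B\in\mathcal H\}$. In $E-K+k\nu$, for every $x\in Y\cup Q\cup\{r\}$, we have
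$$\mu(x,p)=\mu(z,x)=\mu(d,z)=k+5,\qquad\mu(p,d)=k-5,\qquad\mu(p,z)=-1,$$
$$\mu(y,d)=k+1,\qquad\mu(q,d)=k+3.$$
By Observation 2, $\mathrm{sc}(p)\le T$, and every candidate other than $p$ and $d$ has score at least $T$.

Suppose that $\mathrm{sc}(d)<T$, and apply Lemma 10 with $\lambda=k$ and $P=Q$. The set $R$ contains no helper, no guarded vote, and at most $k$ copies of $\nu$. It therefore contains four selectors outside $K$. The subsets of $Y$ that they rank below $d$ are pairwise disjoint.

This subset contains one marker for $w_B$ and three markers for $\bar w_B$. There are only four markers, so all four selectors have the form $w_B$. Their sets form a tiling that avoids $\mathcal H$, a contradiction. ∎

**Lemma 14.** *If $p$ wins a $k$-replacement $E-K+N$, then there is a solution.*

*Proof.* Let $\mu'$ denote the new margins. The candidate $z$ still beats everyone except possibly $d$, and $\mu'(z,d)\ge-(k+5)$. At least $T$ votes still rank $z$ last. Hence $\mathrm{sc}(p)\le\mathrm{sc}(z)\le T$, and so
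$$\mu'(p,x)\ge-(k+5)\quad\text{for every }x\ne p.\tag{2}$$

For an anchor $q$, we have $\mu'(p,q)\le-(3k+5)+|K|+|N|\le-(k+5)$, so equality holds. It follows that $|K|=|N|=k$, that $\mathrm{sc}(p)=T$, and that every vote of $K$ ranks all anchors above $p$. In particular, $K$ contains no guarded vote.

If $K$ contained a helper, which ranks $d$ above $z$, then $\mu'(z,d)\ge-(k+3)$. This would give $\mathrm{sc}(z)\le T-2$, and $p$ would lose. So $K$ consists of selectors.

For $x\in Y\cup\{r\}$, let $b_x$ count the votes of $K$ that rank $p$ above $x$. These are also the votes of $K$ that rank $d$ above $x$. We have
$$\mu'(p,x)\le-(2k+5)+(k-2b_x)+k=-5-2b_x,$$
so (2) gives $b_x\le h$. Taking $x=r$ shows that $\mathcal H=\{B:w_B\in K\}$ has size at most $h$.

Suppose that a tiling avoids $\mathcal H$. Delete its four selectors $w_B$ and all of $N$, which is $T-2$ votes in total. What remains is $E$ without $K$ and these four selectors. In this election the margins of $d$ are:

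- $-1+(k-2b_y)+2\ge1$ against each $y$;
- $-(k+3)+k+4=1$ against each anchor;
- $(5-k)+k+4=9$ against $z$;
- $(k+5)-k-4=1$ against $p$;
- at least $(3k+5)-k-4\ge1$ against $r$.

Thus $\mathrm{sc}(d)\le T-2<\mathrm{sc}(p)$, a contradiction. ∎

*Proof of Theorem 9.* Both elections are constructed in polynomial time. They have $|Y|+11$ candidates and at least $|\mathcal B|$ voters. The theorem follows from Lemma 5, Lemmas 11–14, and Observation 3. ∎

Substituting $m=O(\log L)$ into the running times below gives the consequences of Theorems 4 and 9.

**Corollary 15.** *For both rules, none of unit-cost Swap Bribery, Bribery, and Control by Deleting Voters can be solved in time*

- *$2^{O(m)}\cdot L^{O(1)}$, unless $\mathrm P=\mathrm{NP}$;*
- *$2^{m^{O(1)}}\cdot L^{O(1)}$, unless NP has quasi-polynomial-time algorithms;*
- *$2^{2^{o(m)}}\cdot L^{O(1)}$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{L^{o(1)}})$.*

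## 7 Algorithms

We turn to the upper bounds.

**Theorem 16.** *General Bribery can be solved in time $2^{2^{O(m)}}\cdot L^{O(1)}$ under Young's rule, and in time $2^{2^{O(m\log m)}}\cdot L^{O(1)}$ under Dodgson's rule.*

We assume $m\ge2$ and put $n=\sum_in_i$. We use the following algorithm for combinatorial $n$-fold integer programs.

**Proposition 17** (Knop, Koutecký, and Mnich [10]). *Let $A$ be an integer matrix with $\rho$ rows and $\sigma$ columns, whose entries have absolute value at most $\Delta$. The program*
$$\min\Big\{\sum_{i=1}^tc_i\cdot x_i\ :\ \sum_{i=1}^tAx_i=b,\quad\mathbf1\cdot x_i=n_i,\quad0\le x_i\le u_i,\quad x_i\in\mathbb Z^\sigma\Big\}$$
*can be solved in time $\sigma^{O(\rho)}((\Delta+1)\rho)^{O(\rho^2)}$ times a polynomial in its binary encoding length.*

Some of the $\rho$ linking constraints may be inequalities. To handle these, add one slack column per inequality and a zero column. Allow the new columns only in one extra block, whose size is an upper bound on the total slack.

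### 7.1 Scores as Integer Programs

Fix a candidate $c$. Each vote has a *type*, and each type has its own set of *actions*. An action $\alpha$ has a cost $\kappa_\alpha$. For each $x\ne c$ it has an *effect* $e_\alpha(x)\in\{-1,0,1\}$, which is the contribution of the vote to $\mu(c,x)$ after the action.

- **Young.** The type of a vote is the set of candidates below $c$. The actions are to keep the vote, at cost 0, and to delete it, at cost 1.
- **Dodgson.** The type of a vote is the vote itself. The actions are to raise $c$ by $j\ge0$ positions, at cost $j$.

For Dodgson's rule these actions suffice, as in [1]. Indeed, suppose that some swaps in a vote put $c$ above a candidate $x$ that started $j$ positions higher. Then $x$ is swapped with $c$, and each of the $j-1$ candidates between them is swapped with $x$ or with $c$. Raising $c$ past the highest such $x$ therefore costs no more and gains at least as much.

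Let $E$ be an election with at most $n$ votes, and put $\Lambda=mn+1$. The program $\Pi_c(E)$ has non-negative integer variables $y_\alpha$, $s_x$, and $\xi$. It minimizes $\Lambda\xi+\sum_\alpha\kappa_\alpha y_\alpha$ subject to
$$\sum_{\alpha\text{ of type }\theta}y_\alpha=\text{number of votes of type }\theta\text{ in }E\qquad\text{for every type }\theta,$$
$$\sum_\alpha e_\alpha(x)\,y_\alpha-s_x+\xi=1\qquad\text{for every }x\ne c.$$

Its matrix $A_c$ has entries in $\{-1,0,1\}$. Neither $A_c$ nor the objective vector $\gamma_c$ depends on $E$. The number of variables is at most $D$, where
$$D=2^m+m\quad\text{for Young's rule},\qquad D=m\cdot m!+m\quad\text{for Dodgson's rule}.$$

**Lemma 18.** *The program $\Pi_c(E)$ has an optimal solution. Every optimal solution satisfies one of the following: $\xi=0$ and $\sum_\alpha\kappa_\alpha y_\alpha=\mathrm{sc}(c)$, or $\xi=1$ and $\mathrm{sc}(c)=\infty$.*

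*Proof.* Deleting all votes, or raising $c$ to the top of every vote, gives a solution with $\xi=1$. In every solution, $0\le\sum_\alpha\kappa_\alpha y_\alpha<\Lambda$, so an optimal solution first minimizes $\xi$. The solutions with $\xi=0$ correspond exactly to the choices of actions that make $c$ a Condorcet winner. ∎

### 7.2 Certifying Optimality

Put $G=D\cdot D!$. For a non-negative integer vector $v$, let $\min(v,G)$ be the vector obtained by truncating every entry at $G$.

Call $v$ *$c$-optimal* if no non-negative integer vector $v'$ satisfies $A_cv'=A_cv$ and $\gamma_c\cdot v'<\gamma_c\cdot v$. A feasible solution of $\Pi_c(E)$ is optimal exactly when it is $c$-optimal. The next lemma is the standard test-set argument of Graver [15] and Cook et al. [6].

**Lemma 19.** *A non-negative integer vector $v$ is $c$-optimal if and only if there is no integer vector $g$ with*
$$\|g\|_\infty\le G,\qquad A_cg=0,\qquad\gamma_c\cdot g<0,\qquad v+g\ge0.$$
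*Consequently, $v$ is $c$-optimal if and only if $\min(v,G)$ is.*

*Proof.* Such a vector $g$ shows that $v$ is not $c$-optimal. Conversely, let $v'$ be a better vector, and put $f=v'-v$.

Intersect the kernel of $A_c$ with a closed orthant that contains $f$. This is a pointed cone. By Cramer's rule, it is generated by integer vectors whose entries have absolute value at most $D!$. By Carathéodory's theorem, $f=\sum_i\beta_ig_i$ for at most $D$ of these generators, with all $\beta_i\ge0$.

The vector $g_0=f-\sum_i\lfloor\beta_i\rfloor g_i$ is integral, lies in the cone, and satisfies $\|g_0\|_\infty\le G$. So $f$ is a sum of integer vectors of the cone, each of norm at most $G$. Since $\gamma_c\cdot f<0$, some summand $g$ has $\gamma_c\cdot g<0$. All summands lie in one orthant, so each entry of $g$ lies between 0 and the corresponding entry of $f$. Hence $v+g\ge0$.

For the last statement, note that if $\|g\|_\infty\le G$, then $v+g\ge0$ is equivalent to $\min(v,G)+g\ge0$. ∎

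### 7.3 The Algorithm

A *guess* consists of one $c$-optimal vector $\tau^c$ for each candidate $c$. Its entries lie in $\{0,\dots,G\}$, and its $\xi$-entry $\xi^c$ lies in $\{0,1\}$. We also require that if $\xi^p=1$, then $\xi^c=1$ for all $c$. By Lemma 19, the guesses can be listed by brute force.

For each guess we set up one integer program. An *option* is either an abstention, or a vote $\pi$ together with one action $\alpha_c$ for each candidate $c$, where $\alpha_c$ belongs to the type of $\pi$ with respect to $c$.

The variable $x_{i,o}$ counts the voters of group $i$ who receive option $o$. Its price is the price of the ballot in $o$, and it has upper bound 0 if that price is infinite. We require $\sum_ox_{i,o}=n_i$ for each $i$, and we minimize the total price.

To state the linking constraints, define the following affine functions of the variables:
$$y^c_\alpha=\sum_i\ \sum_{o:\ \alpha_c=\alpha}x_{i,o},\qquad s^c_x=\sum_\alpha e_\alpha(x)\,y^c_\alpha+\xi^c-1.$$
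There are two kinds of linking constraints.

- **(C1)** Each $y^c_\alpha$ and each $s^c_x$ equals the corresponding entry of $\tau^c$ if that entry is less than $G$. Otherwise it is at least $G$.
- **(C2)** For each $c\ne p$ with $\xi^c=0$, we have $\sum_\alpha\kappa_\alpha y^p_\alpha\le\sum_\alpha\kappa_\alpha y^c_\alpha$.

**Lemma 20.** *The minimum price of making $p$ a winner equals the least optimum of these programs over all guesses.*

*Proof.* Consider an assignment of ballots of finite price that produces an election $E$ won by $p$. For each $c$, take an optimal solution $v^c$ of $\Pi_c(E)$. Distribute its actions among the individual voters of the corresponding types. Every voter now has an option.

By Lemmas 18 and 19, and since $p$ wins, the vectors $\tau^c=\min(v^c,G)$ form a guess. The numbers of voters with each option satisfy (C1) by definition, and (C2) by Lemma 18. The price is unchanged.

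Conversely, take a feasible solution for some guess, and let $E$ be the election formed by its ballots. For each $c$, the vector $v^c=(y^c,s^c,\xi^c)$ is non-negative by (C1). It satisfies the equations of $\Pi_c(E)$ by construction. Also $\min(v^c,G)=\tau^c$, so $v^c$ is optimal by Lemma 19.

We now apply Lemma 18. If $\xi^p=1$, then all scores are infinite and $p$ is a winner. Otherwise, every $c\ne p$ either has infinite score or satisfies $\mathrm{sc}(p)\le\mathrm{sc}(c)$ by (C2). So $p$ wins $E$. ∎

*Proof of Theorem 16.* There are at most $(G+1)^{mD}$ guesses. Testing a vector for $c$-optimality requires trying at most $(2G+1)^D$ vectors $g$. Since $\log G=O(D\log D)$ and $D\ge m$, both numbers are $2^{D^{O(1)}}$.

Each program has $O(mD)$ linking constraints, with coefficients of absolute value at most $m$. It has at most $m!\cdot m^m+1$ options. The numbers $n_i$, $\Lambda$, and $G$ enter only through their binary encodings. By Proposition 17, each program is solved in time $2^{D^{O(1)}}\cdot L^{O(1)}$.

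Correctness follows from Lemma 20. Substituting the two values of $D$ gives the stated running times. ∎

## 8 Conclusion

Bribery under the rules of Dodgson and Young is fixed-parameter tractable in the number of candidates, with arbitrary prices and succinct input. The dependence on the parameter is double-exponential, and this cannot be avoided even with unit costs unless every problem in NP can be solved in time $2^{L^{o(1)}}$. Under this assumption, the single-exponential algorithms known for many other rules, and for computing the Dodgson and Young scores themselves, cannot be extended to these problems.

For Dodgson's rule we have not determined the top exponent exactly. It lies between $\Omega(m)$ and $O(m\log m)$. The gap arises because a Dodgson score depends on the order of the candidates above a given one, whereas a Young score depends only on their set. Our algorithm also covers Control by Adding Voters and Possible Winner, and it would be interesting to prove matching lower bounds for these two problems.
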